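\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}

\title{Approximate $S$-characters of unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Serre asked whether a nonnegative virtual character of mean $1$ on a compact connected Lie group must be the absolute square of an irreducible character of a finite cover. We disprove the stable form of this statement. For large $n$, the group $\SU(n)$ has doubly exponentially many virtual characters of mean $1$ that have negative part of mass at most $n^{-n/30}$ and lie at $L^1$-distance at least $1/10$ from every such square. We do not decide the exact form of the question.
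\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $G$ be a compact Lie group, $dg$ its Haar probability measure, and $R(G)$ its ring of virtual characters. We write $\|f\|_1=\int_G|f|\,dg$ and, for real $f$, $f_-=\max\{-f,0\}$. Following Zhmud~\cite{Zhmud}, we call $f\in R(G)$ an \emph{$S$-character} if $f\geq0$ and $\int_Gf\,dg=1$. If $G$ is connected and $\chi$ is an irreducible character of a finite connected cover of $G$, then $|\chi|^2$ is an $S$-character of $G$. We call these examples \emph{squares}.

In 2004, Serre~\cite{Serre04} asked whether a simply connected group has any other $S$-characters. In~\cite[Probl\`emes 4.4 and 4.5]{Serre}, he asks whether every $S$-character $f\neq1$ has a zero, and whether every $S$-character of a connected group is a square. The following cases are known.

\begin{proposition}
\label{prop:list}
Let $f$ be an $S$-character of $G$.
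\begin{enumerate}
\item \cite{Zhmud} If $G$ is finite and $f\neq1$, then $f$ has a zero.
\item \cite[Th\'eor\`eme 3.2]{Serre} If $f\neq1$ is a square, then $f$ has a zero of finite order.
\item \cite[Proposition 4.6]{Serre} If $G$ is a torus, then $f=1$.
\item \cite[Proposition 4.7]{Serre} If $G=\SU(2)$, then $f$ is a square.
\end{enumerate}
\end{proposition}

For tori, the conclusion survives a small failure of positivity, uniformly in the dimension. Indeed, let $f$ be a nonconstant real virtual character of mean $1$ on a torus, and let $\xi$ be a frequency of $f$ of maximal length. Integrating $f$ against $\operatorname{sgn}\cos(2\pi\xi\cdot x)$ gives $\|f\|_1\geq4/\pi$, so $\|f_-\|_1>1/8$. This suggests a stable form of Serre's question. If $f$ is a real virtual character of mean $1$ on a connected group and $\|f_-\|_1$ is small, must $f$ be close to a square?

In this paper, we show that the answer is no, even if $\|f_-\|_1$ is required to decay faster than every exponential in the rank.

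\begin{theorem}
\label{thm:main}
Let $n$ be sufficiently large, and let $G=\PU(n)$. There is a set $\mathcal F\subseteq R(G)$ of at least $\exp(n^{n/5})$ real-valued virtual characters such that each $f\in\mathcal F$ has the following properties.
\begin{enumerate}
\item We have $\int_Gf\,dg=1$.
\item There is a continuous class function $\varphi$ with $\frac12\leq\varphi\leq\frac32$ and $\|f-\varphi\|_1\leq n^{-n/30}$. In particular, $\|f_-\|_1\leq n^{-n/30}$.
\item We have $\|f-|\chi|^2\|_1\geq\frac1{10}$ for every irreducible character $\chi$ of $\SU(n)$.
\item We have $\|f-f'\|_1\geq\frac15$ for every other $f'\in\mathcal F$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By pullback, the theorem also holds for $\SU(n)$ and $\mathrm U(n)$.
\item Part (3) places no restriction on the highest weight of $\chi$.
\item Since $\varphi\geq\frac12$, the theorem bears on both of Serre's questions. It resolves neither, because we do not show that any $f\in\mathcal F$ is nonnegative everywhere. Section~\ref{subsec:approach} describes what is missing.
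\end{enumerate}
\end{remark}

Theorem~\ref{thm:main} rests on the fact that $R(\PU(n))$ is a very fine lattice when measured by eigenvalue densities, although it has an orthonormal basis in $L^2(G)$. Let $\T=\R/\Z$. We regard a class function as a function of $x\in\T^n$, where $z_j=e^{2\pi ix_j}$ are the eigenvalues, and we define
\[
\Delta=\prod_{i<j}(z_i-z_j),\qquad p_f=\frac{f|\Delta|^2}{n!}.
\]
Our second result determines the minimum of this lattice on a logarithmic scale.

\begin{theorem}
\label{thm:short}
Every nonzero $h\in R(\PU(n))$ satisfies $\|p_h\|_{L^2(\T^n)}\geq(n!)^{-1/2}$. If $\varepsilon>0$ and $n$ is sufficiently large in terms of $\varepsilon$, then there is a nonzero real-valued $h\in R(\PU(n))$ such that
\[
\|h\|_1\leq\|p_h\|_{L^\infty(\T^n)}\leq(n!)^{-1/2+\varepsilon}.
\]
\end{theorem}

The proof of Proposition~\ref{prop:list}(1) uses Galois theory to show that $\int_G\log f\,dg\geq0$ for every strictly positive virtual character of a finite group. Serre asks what could replace this step when $G$ is infinite~\cite[\S4.3]{Serre}. Our last result shows that the inequality itself does not extend, so any replacement must use the hypothesis on the mean.

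\begin{theorem}
\label{thm:log}
If $n$ is sufficiently large and $G=\PU(n)$, then there is a strictly positive $f\in R(G)$ such that $\int_G\sqrt f\,dg\leq(2/3)^n$. In particular, $\int_G\log f\,dg\leq-2n\log(3/2)$.
\end{theorem}

\subsection*{An application}

By Theorem~\ref{thm:short}, there are non-isomorphic representations $\rho_1,\rho_2$ of $\SU(n)$ with the following property. For every equidistributed sequence $(g_j)$ of conjugacy classes, such as a sequence of Frobenius classes obeying the Sato--Tate law for $\SU(n)$, we have
\[
\lim_{J\to\infty}\frac1J\sum_{j\leq J}|\operatorname{tr}\rho_1(g_j)-\operatorname{tr}\rho_2(g_j)|\leq(n!)^{-1/2+\varepsilon}.
\]
The corresponding mean square is at least $1$.

\subsection*{Organization}

In Section~\ref{sec:properties}, we collect the facts about class functions that we need.

In Section~\ref{sec:Jack}, we estimate the Gram--Schmidt lengths of the character lattice.

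In Section~\ref{sec:short}, we prove Theorems~\ref{thm:short} and~\ref{thm:log}.

In Section~\ref{sec:strategy}, we prove a rounding principle and describe our strategy.

In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main}.

\section{Analytic properties of class functions}
\label{sec:properties}

From now on, $G=\PU(n)$ and $n$ is sufficiently large.

\subsection{Virtual characters}

The ring $R(G)$ consists of the symmetric Laurent polynomials in $z_1,\ldots,z_n$ that have integer coefficients and are homogeneous of degree $0$. If $f\in R(G)$, then $\bar f\in R(G)$ and $\int_Gf\,dg\in\Z$. Weyl's integration formula states that $\int_Gf\,dg=\int_{\T^n}p_f\,dx$ for every integrable class function $f$. We define
\[
\|f\|=\|p_f\|_{L^2(\T^n)},\qquad\text{so that}\qquad\|f\|_1\leq\|f\|.
\]
Hadamard's inequality gives
\begin{equation}
\label{eqn:Hadamard}
|\Delta|^2/n!\leq n^n/n!\leq e^n.
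\end{equation}
By Weyl's character formula, the squares are the functions
\begin{equation}
\label{eqn:Weyl}
|\chi|^2=\frac{|\det(z_i^{\lambda_j})|^2}{|\Delta|^2},\qquad\lambda\in\Z^n,\quad\lambda_1>\cdots>\lambda_n.
\end{equation}

For an integer $N\geq1$, let
\[
\Lambda=\{\nu\in\Z^n\colon N\geq\nu_1\geq\cdots\geq\nu_n\geq-N,\ \nu_1+\cdots+\nu_n=0\}.
\]
Let $m_\nu$ be the sum of the distinct monomials obtained from $z^\nu$ by permuting the variables, and put
\[
L=\bigoplus_{\nu\in\Lambda}\Z m_\nu\subseteq R(G),\qquad V=\bigoplus_{\nu\in\Lambda}\R m_\nu.
\]
Then $L$ is a lattice in the Euclidean space $(V,\|\cdot\|)$. Both are stable under complex conjugation.

\begin{lemma}
\label{lem:patterns}
As $|\chi|^2$ ranges over all squares, there are at most $(2N+2)^{n^2}$ distinct functionals on $V$ of the form $a\mapsto\int_G|\chi|^2a\,dg$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Weyl}, the functional is determined by the Fourier coefficients of $|\det(z_i^{\lambda_j})|^2$ at the points $\xi\in[-N,N]^n$. The coefficient at $\xi$ is the sum of $\operatorname{sgn}(\sigma\tau)$ over the permutations $\sigma,\tau$ with $\lambda_{\sigma(i)}-\lambda_{\tau(i)}=\xi_i$ for all $i$. It is therefore enough to record, for each pair $(i,j)$, either the value $\lambda_i-\lambda_j\in[-N,N]$ or the fact that $|\lambda_i-\lambda_j|>N$.
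\end{proof}

\subsection{A bound for the supremum}

\begin{lemma}
\label{lem:sup}
If $h\in V$, then $\|p_h\|_{L^\infty(\T^n)}^2\leq(10(N+n))^n\|h\|^2/n!$.
\end{lemma}

\begin{proof}
We may assume that $h\neq0$. Put $M=N+n$. The function $F=p_h$ is symmetric, has degree at most $M$ in each variable, and vanishes whenever two coordinates agree. Let $|F|$ attain its maximum at $x$. By Bernstein's inequality in the $i$-th variable, the distance in $\T$ from $x_i$ to any other $x_j$ is at least $1/(2\pi M)$.

The large sieve inequality~\cite{MV} states that if $S$ is a trigonometric polynomial with $H$ consecutive frequencies and the points $x_j$ are $\eta$-separated, then $\sum_j|S(x_j)|^2\leq(H+\eta^{-1})\int_\T|S|^2$. Here $H+\eta^{-1}=2M+1+2\pi M\leq10M$. Applying this in each variable in turn, we obtain
\[
n!\,|F(x)|^2\leq\sum_{y\in\{x_1,\ldots,x_n\}^n}|F(y)|^2\leq(10M)^n\int_{\T^n}|F|^2.\qedhere
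\]
\end{proof}

\section{Jack polynomials}
\label{sec:Jack}

The norm $\|\cdot\|$ is an $L^2$-norm with weight $|\Delta|^4$, for which the orthogonal symmetric polynomials are the Jack polynomials with parameter $\alpha=1/2$. For $\nu\in\Lambda$, let $P_\nu$ be $(z_1\cdots z_n)^{-N}$ times the monic Jack polynomial of the partition $\nu+(N,\ldots,N)$.

\begin{theorem}[{\cite[Chapter VI, \S10]{Macdonald}}]
\label{thm:Jack}
The difference $P_\nu-m_\nu$ is a real linear combination of those $m_\mu$ with $\mu<\nu$ in the dominance order. The $P_\nu$ are pairwise orthogonal with respect to $|\Delta|^4\,dx$. With $\ell_i=\nu_i-2i$, we have
\[
\mathcal N_\nu:=\frac1{n!}\int_{\T^n}|P_\nu|^2|\Delta|^4\,dx=\prod_{i<j}\frac{\ell_i-\ell_j+1}{\ell_i-\ell_j-1}.
\]
\end{theorem}

If $\mu<\nu$ and $\nu\in\Lambda$, then $\mu\in\Lambda$. Thus $(P_\nu)_{\nu\in\Lambda}$ is an orthogonal basis of $V$, related to the basis $(m_\nu)$ of $L$ by a unitriangular matrix. Put
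\[
b_\nu=\|P_\nu\|=(\mathcal N_\nu/n!)^{1/2}.
\]
Since $\ell_i-\ell_j\geq2(j-i)$, we have
\begin{equation}
\label{eqn:telescope}
\prod_{j=i+1}^{i+m}\frac{\ell_i-\ell_j+1}{\ell_i-\ell_j-1}\leq\prod_{r=1}^m\frac{2r+1}{2r-1}=2m+1.
\end{equation}
It follows that $\mathcal N_\nu\leq2^nn!$, and hence
\begin{equation}
\label{eqn:trivial}
b_\nu^2\leq2^n.
\end{equation}
The next proposition shows that nearly all of the $b_\nu$ are far smaller than this.

\begin{proposition}
\label{prop:moment}
Fix $s\in(0,1)$, and let $N=\lceil n^{1+s}\rceil$. Then $\sum_{\nu\in\Lambda}b_\nu^{2s}\leq e^{O_s(n)}$.
\end{proposition}

\begin{proof}
Let $w=2\lceil n^s\rceil$ and $R=n/w\geq1$. Divide $\Z$ into the blocks $[cw,(c+1)w)$, and let $n_c$ be the number of $\ell_i$ in block $c$. Since the $\ell_i$ differ by at least $2$, we have $n_c\leq w/2$. Products over $c$ below run over the blocks with $n_c\geq1$.

We first consider the pairs $i<j$ for which $\ell_i$ and $\ell_j$ lie in equal or adjacent blocks. By \eqref{eqn:telescope}, their contribution to $\mathcal N_\nu$ is at most
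\[
\prod_c\bigl(2(n_c+n_{c-1})\bigr)^{n_c}\leq2^n\prod_cn_c^{n_c}e^{n_{c-1}}\leq(2e)^n\prod_cn_c^{n_c}.
\]

Now suppose that the indices of the two blocks differ by $r+1$, where $r\geq1$. Then $\ell_i-\ell_j-1\geq rw$, so the pair contributes at most $2/(rw)$ to $\log\mathcal N_\nu$. For a given $r$, the number of such pairs is $\sum_cn_cn_{c+r+1}\leq\sum_cn_c^2$. Each pair with $r>R$ contributes at most $2/n$. Thus all pairs with $r\geq1$ together contribute at most
\[
n+\frac2w(1+\log R)\sum_cn_c^2\leq2n+\frac{2\log R}{w}\sum_cn_c^2.
\]
Combining the two estimates, we find that
\begin{equation}
\label{eqn:Nbound}
\mathcal N_\nu\leq e^{O(n)}\prod_c\bigl(n_cR^{2n_c/w}\bigr)^{n_c}.
\end{equation}

All $\ell_i$ lie in $[-N-2n,N]$, which meets $O(n)$ blocks. There are therefore $e^{O(n)}$ possible vectors $(n_c)$. Each arises from at most $\prod_c\binom w{n_c}\leq\prod_c(ew/n_c)^{n_c}$ weights $\nu$. By \eqref{eqn:Nbound},
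\[
\sum_{\nu\in\Lambda}\mathcal N_\nu^s\leq e^{O(n)}\Bigl(\max_{1\leq u\leq w/2}wu^{s-1}R^{2su/w}\Bigr)^n.
\]
The function being maximized is log-convex in $u$. Its values at the endpoints are $wR^{2s/w}\ll_sn^s$ and $2^{1-s}(wR)^s=2^{1-s}n^s$. Hence $\sum_\nu\mathcal N_\nu^s\leq e^{O_s(n)}n^{sn}$, and we finish by dividing by $(n!)^s$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:short} and~\ref{thm:log}}
\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Let $h\in R(G)$ be nonzero. Its lexicographically leading exponent $\nu$ is weakly decreasing, so the leading exponent $\nu+(n-1,n-3,\ldots,1-n)$ of $h|\Delta|^2$ has distinct entries. By symmetry, $h|\Delta|^2$ has at least $n!$ nonzero integer coefficients. Parseval's identity gives the lower bound.

For the upper bound, fix $0<s<\min\{\varepsilon,1\}$, and let $N=\lceil n^{1+s}\rceil$ and $D=|\Lambda|$. We have $D\leq\binom{2N+n}{n}$. If $m=\lfloor n/2\rfloor$, then by the Cauchy--Schwarz inequality, the equation $\xi_1+\cdots+\xi_{2m}=0$ has at least $(2N+1)^{2m}/(2mN+1)$ integer solutions with $|\xi_i|\leq N$. Dividing by $n!$ gives a lower bound for $D$. Together, these bounds show that
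\[
D=n^{sn}e^{O(n)}.
\]

Let $B$ be the geometric mean of the $b_\nu$, so that $L$ has covolume $B^D$. By Proposition~\ref{prop:moment},
\[
B^{2s}\leq\frac1D\sum_\nu b_\nu^{2s}\leq n^{-sn}e^{O_s(n)},\qquad\text{so}\qquad B\leq n^{-n/2}e^{O_s(n)}.
\]
Minkowski's theorem, applied to a cube of side $2B$, gives a nonzero $h_0\in L$ with $\|h_0\|\leq\sqrt D\,B$. Lemma~\ref{lem:sup} now yields
\[
\|p_{h_0}\|_{L^\infty(\T^n)}\leq n^{(s-1/2)n}e^{O_s(n)}.
\]
If $h_0+\bar h_0\neq0$, then we take $h=h_0+\bar h_0$. Otherwise, $h_0$ is purely imaginary, and we take $h=h_0(\psi-\bar\psi)$, where $\psi=(\sum_iz_i)^2\sum_iz_i^{-2}$. The factor $\psi-\bar\psi$ is a nonzero, purely imaginary element of $R(G)$ bounded by $2n^3$. Since $s<\varepsilon$, the result follows in either case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
For a prime $q$, let $\chi_q(x)=\Delta(qx)/\Delta(x)$. By \eqref{eqn:Weyl}, we have $|\chi_q|^2\in R(G)$. The polynomial $\chi_q$ vanishes only where some $z_i/z_j$ has order exactly $q$. Therefore, if $\mathcal Q$ is a set of $\binom n2+1$ primes, then $f=\sum_{q\in\mathcal Q}|\chi_q|^2$ is strictly positive.

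Approximating $|\Delta|$ uniformly by trigonometric polynomials, we see that
\[
\lim_{q\to\infty}\|\chi_q\|_1=\lim_{q\to\infty}\frac1{n!}\int_{\T^n}|\Delta(qx)||\Delta(x)|\,dx=\frac1{n!}\Bigl(\int_{\T^n}|\Delta|\,dx\Bigr)^2.
\]
Dyson's integral (see~\cite{Mehta}) gives $\int_{\T^n}|\Delta|\,dx=\Gamma(1+n/2)/\Gamma(3/2)^n$, so the limit is $O(\sqrt n\,(2/\pi)^n)$. If the primes in $\mathcal Q$ are large enough, then
\[
\int_G\sqrt f\,dg\leq\sum_{q\in\mathcal Q}\|\chi_q\|_1\ll n^{5/2}(2/\pi)^n.
\]
This proves the first claim because $2/\pi<2/3$. The second follows from Jensen's inequality.
\end{proof}

\section{Proof strategy for Theorem~\ref{thm:main}}
\label{sec:strategy}

For the rest of the paper, $N=\lceil n^{7/4}\rceil$. The following proposition converts any sufficiently large family of bounded functions into virtual characters.

\begin{proposition}
\label{prop:strategy}
Let $\mathcal A\subseteq V$ be a finite nonempty set of functions with values in $[-1,1]$. There exist a subset $\mathcal A'\subseteq\mathcal A$ with $|\mathcal A'|\geq|\mathcal A|\exp(-n^{0.245n})$ and an element $a_0\in\mathcal A'$ with the following property. For each $a\in\mathcal A'$, there is a real-valued $f_a\in L$ such that
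\[
\int_Gf_a\,dg=1,\qquad\Bigl\|f_a-1-\frac{a-a_0}4\Bigr\|\leq n^{-n/30}.
\]
\end{proposition}

\begin{proof}
Let $\tau=n^{-0.16n}$ and $\mathcal T=\{\nu\in\Lambda\colon b_\nu>\tau\}$. Proposition~\ref{prop:moment} with $s=3/4$ gives
\begin{equation}
\label{eqn:thin}
|\mathcal T|\leq e^{O(n)}\tau^{-3/2}=e^{O(n)}n^{0.24n},\qquad\sum_{\nu\notin\mathcal T}b_\nu^2\leq e^{O(n)}\tau^{1/2}=e^{O(n)}n^{-0.08n}.
\end{equation}

Extend the dominance order to a total order on $\Lambda$. Working down from the largest $\nu$ and subtracting an integer multiple of $m_\nu$ at each step, we can write, for each $a\in\mathcal A$,
\[
\frac a8=v(a)+\sum_{\nu\in\Lambda}\theta_\nu(a)P_\nu,\qquad v(a)\in L,\quad\theta_\nu(a)\in[-\tfrac12,\tfrac12).
\]
Divide $[-\frac12,\frac12)$ into $Q=n^n$ equal intervals. Sort the elements $a$ according to the intervals that contain $\frac18\int_Ga\,dg$ and the numbers $\theta_\nu(a)$ with $\nu\in\mathcal T$. By \eqref{eqn:thin}, there are at most $Q^{|\mathcal T|+1}\leq\exp(n^{0.245n})$ classes. Let $\mathcal A'$ be a largest class, and fix $a_0\in\mathcal A'$.

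For $a\in\mathcal A'$, put $h_a=v(a)-v(a_0)$. Orthogonality, \eqref{eqn:trivial}, and \eqref{eqn:thin} give
\[
\Bigl\|h_a-\frac{a-a_0}8\Bigr\|^2\leq\frac{2^n|\mathcal T|}{Q^2}+\sum_{\nu\notin\mathcal T}b_\nu^2\leq e^{O(n)}n^{-0.08n}.
\]
It follows that $|\int_Gh_a\,dg|\leq Q^{-1}+e^{O(n)}n^{-0.04n}<1$. This integral is an integer, so it vanishes. Since $a-a_0$ is real-valued, $f_a=1+h_a+\bar h_a$ has the required properties.
\end{proof}

\subsection{Earlier work}

Hilbert~\cite{Hilbert} combined Minkowski's theorem with the norms of the Legendre polynomials to find integer polynomials that are small in mean square on an interval of length less than $4$. Our proof of Theorem~\ref{thm:short} follows that pattern. The rounding step in Proposition~\ref{prop:strategy} is Babai's nearest plane procedure~\cite{Babai}. For finite groups, Breuer, Joswig, and Malle~\cite{BJM} treated $S$-characters as lattice points in a simplex and found nontrivial examples with no zero of prime power order.

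\subsection{Our approach}
\label{subsec:approach}

Hilbert's saving comes from the shortness of the interval. It disappears for $\SU(2)$, whose traces fill an interval of length exactly $4$. Our saving comes from the order of the Weyl group. Weyl's integration formula divides by $n!$, whereas a monomial symmetric function has $L^2$-norm at most $\sqrt{n!}$. Proposition~\ref{prop:moment} shows that, for most weights, requiring divisibility by $|\Delta|^2$ costs little of this advantage.

To apply Proposition~\ref{prop:strategy}, we need many well-separated bounded elements of $V$. We divide the space of conjugacy classes into tiny cells with small total boundary, attach a sign to each cell, and smooth. By Lemma~\ref{lem:patterns}, very few of the resulting functions can lie near a square.

To produce a true $S$-character, one would need a nonnegative function that dominates the rounding error at every point. Our estimates control the error only after multiplication by $|\Delta|^2/n!$, which is extremely small on most of $\T^n$. They do not show that a bounded function dominates it there.

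\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $d\mu=|\Delta|^2dx/n!$ and $\delta=10^{-3}$. Let $\Gamma$ be the compact group of isometries of $\T^n$ generated by the coordinate permutations, the map $x\mapsto-x$, and the translations $x\mapsto x+(t,\ldots,t)$.

Let $J$ be the Fej\'er--Korovkin kernel of degree $N$, that is, the multiple of
\[
\Bigl|\sum_{k=0}^N\sin\Bigl(\frac{\pi(k+1)}{N+2}\Bigr)e^{2\pi iku}\Bigr|^2
\]
with integral $1$ over $\T$. It is even and satisfies $\int_\T J(u)\cos(2\pi u)\,du=\cos(\pi/(N+2))$. Since $1-\cos(2\pi u)\geq8u^2$ for $|u|\leq\frac12$, we have $\int_{-1/2}^{1/2}u^2J(u)\,du\leq N^{-2}$. Let $\kappa$ be the probability measure $\prod_iJ(v_i)\,dv$ on $[-\frac12,\frac12]^n$. Writing $|v|$ for the Euclidean length, we obtain
\begin{equation}
\label{eqn:kappa}
\int|v|\,d\kappa(v)\leq\sqrt n/N.
\end{equation}

\subsection{A partition with small boundary}

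Our construction uses the correlated sampling method of Kleinberg and Tardos~\cite{KT} and Holenstein~\cite{Holenstein}, with the trigonometric density used by Kindler, O'Donnell, Rao, and Wigderson~\cite{KORW}.

\begin{lemma}
\label{lem:cells}
There is a $\Gamma$-invariant measurable function $c\colon\T^n\to\{1,2,\ldots\}$, defined almost everywhere, such that
\begin{enumerate}
\item $\mu(c^{-1}(j))\leq e^{O(n)}n^{-n/4}$ for every $j$, and
\item $(\mu\times\kappa)\{(x,v)\colon c(x)\neq c(x+v)\}\leq2\pi\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\lfloor\delta n^{5/4}\rfloor$. Define a probability density $\beta$ on $\T$ by $\beta(u)=2K\cos^2(\pi Ku)$ for $|u|\leq1/(2K)$, and $\beta(u)=0$ elsewhere. Put $\Phi(y)=\prod_i\beta(y_i)$. The partial derivatives of $\sqrt\Phi$ are pairwise orthogonal in $L^2(\T^n)$, and each has norm $\pi K$. By the Cauchy--Schwarz inequality,
\[
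\int_{\T^n}|\Phi(y-v)-\Phi(y)|\,dy\leq2\bigl\|\sqrt\Phi(\cdot-v)-\sqrt\Phi\bigr\|_{L^2(\T^n)}\leq2\pi K|v|.
\]
Using the Haar probability measure of $\Gamma$, define $q_x(y)=\int_\Gamma\Phi(y-\gamma x)\,d\gamma$. This probability density is bounded by $(2K)^n$, depends only on the $\Gamma$-orbit of $x$, and satisfies
\begin{equation}
\label{eqn:TV}
\int_{\T^n}|q_x-q_{x+v}|\,dy\leq2\pi K|v|.
\end{equation}

Let $(Y_j,U_j)_{j\geq1}$ be independent uniform points of $\T^n\times[0,(2K)^n]$. Let $c(x)$ be the least $j$ such that $U_j<q_x(Y_j)$. This function is $\Gamma$-invariant and, almost surely, defined almost everywhere.

If $c(x)=j$, then the orbit of $x$ meets the cube of side $1/K$ centered at $Y_j$. Thus $c^{-1}(j)$ is covered by $2K\cdot n!$ cubes of side $2/K$. By \eqref{eqn:Hadamard},
\[
\mu(c^{-1}(j))\leq e^n\cdot2K\cdot n!\,(2/K)^n\leq e^{O(n)}n^{-n/4}.
\]
This proves (1) for every realization.

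Given $x$ and $x'$, consider the first $j$ with $U_j<\max\{q_x(Y_j),q_{x'}(Y_j)\}$. If $U_j$ also lies below the minimum of these two numbers, then $c(x)=c(x')$. Therefore,
\[
\mathbb P\bigl(c(x)\neq c(x')\bigr)\leq\frac{\int|q_x-q_{x'}|}{\int\max\{q_x,q_{x'}\}}\leq\int|q_x-q_{x'}|.
\]
By \eqref{eqn:kappa} and \eqref{eqn:TV}, the measure in (2) has expectation at most $2\pi K\sqrt n/N\leq2\pi\delta$. Some realization therefore satisfies (2).
\end{proof}

\subsection{A separated family of bounded functions}

For an integrable class function $F$, define the seminorm
\[
\|F\|_*=\sup\Bigl\{\Bigl|\int_GFa\,dg\Bigr|\colon a\in V,\ |a|\leq1\Bigr\}\leq\|F\|_1.
\]

\begin{lemma}
\label{lem:family}
There is a set $\mathcal A\subseteq V$ of at least $\exp(n^{0.249n})$ functions with values in $[-1,1]$ such that $\|a-a'\|_*\geq0.9$ for all distinct $a,a'\in\mathcal A$.
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:cells}. For a sequence of signs $\sigma=(\sigma_j)_{j\geq1}$, put
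\[
u_\sigma(x)=\sigma_{c(x)},\qquad a_\sigma(x)=\int u_\sigma(x+v)\,d\kappa(v).
\]
The function $a_\sigma$ is a $\Gamma$-invariant trigonometric polynomial with values in $[-1,1]$ and degree at most $N$ in each variable. It is therefore symmetric and homogeneous of degree $0$. Being real and even, it has real Fourier coefficients. Hence $a_\sigma\in V$. By Lemma~\ref{lem:cells}(2),
\begin{equation}
\label{eqn:smooth}
\int|a_\sigma-u_\sigma|\,d\mu\leq4\pi\delta.
\end{equation}

Let $\mu_j=\mu(c^{-1}(j))$. By Lemma~\ref{lem:cells}(1), we have $\sum_j\mu_j^2\leq e^{O(n)}n^{-n/4}$. If $\sigma$ and $\sigma'$ are independent uniformly random sequences of signs, then Hoeffding's inequality gives
\[
\mathbb P\Bigl(\int u_\sigma u_{\sigma'}\,d\mu>\delta\Bigr)=\mathbb P\Bigl(\sum_j\sigma_j\sigma_j'\mu_j>\delta\Bigr)\leq\exp\Bigl(-\frac{\delta^2}{2\sum_j\mu_j^2}\Bigr)\leq\exp\bigl(-e^{-O(n)}n^{n/4}\bigr).
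\]
By a union bound over pairs, we can choose $\lceil\exp(n^{0.249n})\rceil$ sequences such that $\int u_\sigma u_{\sigma'}\,d\mu\leq\delta$ for any two of them. For such a pair, \eqref{eqn:smooth} gives
\[
\|a_\sigma-a_{\sigma'}\|_*\geq\int(a_\sigma-a_{\sigma'})a_\sigma\,d\mu\geq(1-8\pi\delta)-(\delta+8\pi\delta)>0.9.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}

Apply Proposition~\ref{prop:strategy} to the set $\mathcal A$ from Lemma~\ref{lem:family}. We obtain real-valued virtual characters $f_a$ of mean $1$, indexed by a set $\mathcal A'$ with
\[
|\mathcal A'|\geq\exp\bigl(n^{0.249n}-n^{0.245n}\bigr).
\]
The function $\varphi=1+(a-a_0)/4$ takes values in $[\frac12,\frac32]$, and $\|f_a-\varphi\|_1\leq\|f_a-\varphi\|\leq n^{-n/30}$. This proves Parts (1) and (2). If $a,a'\in\mathcal A'$ are distinct, then
\begin{equation}
\label{eqn:separated}
\|f_a-f_{a'}\|_1\geq\|f_a-f_{a'}\|_*\geq\frac{0.9}4-2n^{-n/30}>\frac15,
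\end{equation}
which proves Part (4).

The quantity $\|f_a-|\chi|^2\|_*$ depends on $\chi$ only through the functional that $|\chi|^2$ defines on $V$. By \eqref{eqn:separated}, for each such functional there is at most one $a\in\mathcal A'$ with $\|f_a-|\chi|^2\|_*<\frac1{10}$. By Lemma~\ref{lem:patterns}, this accounts for at most $(2N+2)^{n^2}$ elements of $\mathcal A'$. Let $\mathcal F$ consist of the remaining $f_a$. Then $|\mathcal F|\geq\exp(n^{n/5})$, and every $f\in\mathcal F$ satisfies
\[
\|f-|\chi|^2\|_1\geq\|f-|\chi|^2\|_*\geq\tfrac1{10}
\]
for all irreducible $\chi$. This proves Part (3). \qed

\begin{thebibliography}{99}

\bibitem{Babai}
L.~Babai.
\newblock On Lov\'asz' lattice reduction and the nearest lattice point problem.
\newblock {\em Combinatorica}, 6:1--13, 1986.

\bibitem{BJM}
T.~Breuer, M.~Joswig, and G.~Malle.
\newblock Zeros of $S$-characters.
\newblock Preprint, 2024.

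\bibitem{Hilbert}
D.~Hilbert.
\newblock Ein Beitrag zur Theorie des Legendre'schen Polynoms.
\newblock {\em Acta Math.}, 18:155--159, 1894.

\bibitem{Holenstein}
T.~Holenstein.
\newblock Parallel repetition: simplification and the no-signaling case.
\newblock {\em Theory Comput.}, 5:141--172, 2009.

\bibitem{KORW}
G.~Kindler, R.~O'Donnell, A.~Rao, and A.~Wigderson.
\newblock Spherical cubes and rounding in high dimensions.
\newblock In {\em 49th IEEE Symposium on Foundations of Computer Science}, pages 189--198, 2008.

\bibitem{KT}
J.~Kleinberg and \'E.~Tardos.
\newblock Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields.
\newblock {\em J. ACM}, 49:616--639, 2002.

\bibitem{Macdonald}
I.~G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{Mehta}
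M.~L. Mehta.
\newblock {\em Random matrices}.
\newblock Elsevier/Academic Press, third edition, 2004.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
\newblock The large sieve.
\newblock {\em Mathematika}, 20:119--134, 1973.

\bibitem{Serre04}
J.-P. Serre.
\newblock On the values of the characters of compact Lie groups.
\newblock {\em Oberwolfach Rep.}, 1:666--667, 2004.

\bibitem{Serre}
J.-P. Serre.
\newblock Z\'eros de caract\`eres.
\newblock {\em Enseign. Math. (2)}, 71:433--457, 2025.
\newblock Numbering as in arXiv:2312.17551.

\bibitem{Zhmud}
E.~M. Zhmud.
\newblock On one type of nonnegative generalized characters of a finite group.
\newblock {\em Ukrainian Math. J.}, 47, 1995.

\end{thebibliography}

\end{document}
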